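\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\X}{\mathbb X}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathbb D}

\begin{document}
\title[BTPs and fourth order PDEs: a short proof]{Brownian-Time Processes: A Short Proof of the PDE Connection and of the Feynman-Kac Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Allouba's three theorems linking Brownian-time processes to fourth order PDEs, including his Feynman-Kac formula. All three follow by applying twice the elementary formula for the generator of a semigroup acting on a weighted time average. The proof uses no transforms and no fractional calculus. It also removes two hypotheses: the assumption that the squared generator passes under an integral, and the a priori bound on the second derivatives of the Feynman-Kac function. H\"older continuity of the data is not needed for the equations to hold. The source term printed in the first theorem is incorrect, and we prove that theorem with the correct term.
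\end{abstract}
\maketitle

\section{Introduction and statements of results}

Let $X^x$ be a continuous Markov process in $\Rd$ with $X^x(0)=x$, and let $B$ be an independent real Brownian motion with $B(0)=0$. The Brownian-time process (BTP) of Allouba and Zheng \cite{AZ} is $X^x(|B(t)|)$, and its $\epsilon$-scaled version is $X^x(\epsilon|B(t)|)$. The excursion-based versions use independent copies of $X^x$, one copy being assigned to each excursion interval of $|B|$. Either the copy is drawn at random from $k$ given ones (the $k$EBTP), or every interval has a copy of its own (the EBTP). The copies are independent of $B$ and of the assignment. Burdzy's iterated Brownian motion \cite{Bu} is an example with $k=2$. We write $\X^x_\epsilon(t)$ for any one of these $\epsilon$-scaled processes, and $\X^x(t)$ when $\epsilon=1$.

Allouba and Zheng found that $\E f(\X^x(t))$ satisfies an equation involving the square of the generator $\A$ of $X^x$; see also DeBlassie \cite{DB}. Allouba \cite{A} then added a running cost, an exponential weight, and a Feynman-Kac potential. The method of \cite{AZ,A} is to integrate by parts until two time derivatives fall on the semigroup, and then to take $\A^2$ outside the integral. That last step is a hypothesis in \cite{A}, called property (P). It is verified there for Brownian motion by a singular kernel estimate. With a potential, it also takes a Duhamel equation, several H\"older estimates and an additional assumption. Nane \cite{N} extended the method to stable clocks.

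A second approach goes through time-fractional equations. Baeumer, Meerschaert and Nane \cite{BMN} avoided (P) for L\'evy processes in $L^1$ by using Fourier-Laplace transforms. Li, Chen and Li \cite{LCL} and Keyantuo and Lizama \cite{KL} developed the link between fractional and first order Cauchy problems in Banach spaces. The abstract equation \eqref{U} below belongs to this line of work and is not claimed as new.

Our proof never differentiates the semigroup twice. If $S_s$ is a semigroup with generator $L$, and $G_\varphi h=\int_0^\infty\varphi(s)S_sh\,ds$, then a shift of the variable $s$ gives
\[
LG_\varphi h=-\varphi(0)h-G_{\varphi'}h .
\]
The right side consists of $h$ and another average of the same kind, so $L$ can be applied again. This yields the PDEs. It also yields their classical meaning in the Brownian case, because it shows that $LG_\varphi h$ is as smooth as $h$ and its averages are.

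The identity itself is classical. It is the half-line form of G\aa rding's smoothing argument \cite{G}; see \cite[Section II.1]{EN}. Checking an equation on scalar kernels and then transferring it to a semigroup is also the strategy of Gal\'e, Miana and Stinga \cite{GMS} for the extension problem. What we add is the observation that this identity gives all the theorems of \cite{A}, under weaker hypotheses. Beyond calculus and the Markov property, the only result we use is It\^o's formula.

We fix some conventions. The supremum norm is $\|\cdot\|$. For a contraction semigroup $S_s$ on the bounded Borel functions, $h$ is in the domain $\D(L)$ of the generator if the quotients $(S_rh-h)/r$ are uniformly bounded and converge pointwise as $r\downarrow0$. Their limit is $Lh$. The statements about general Markov processes, and their proofs, remain valid if the generator is defined by uniform convergence instead. We put $\T_sh(x)=\E h(X^x(s))$ and let $\A$ be the generator of $\T_s$.

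Let $C_b^m$ be the space of functions whose derivatives of order at most $m$ are bounded and continuous. For $0<\alpha\le1$, let $C_b^{2,\alpha}$ consist of the functions in $C_b^2$ whose second derivatives are $\alpha$-H\"older, and set $C_b^{2,0}=C_b^2$. These spaces carry their usual norms. The data in \cite{A} are bounded and have bounded H\"older second derivatives. By Taylor's formula their gradients are bounded too, so they lie in $C_b^{2,\alpha}$ for some $\alpha>0$.

We call $u$ a \emph{classical solution} if $u(t,\cdot)$ and $\Delta u(t,\cdot)$ lie in $C_b^2$ for $t>0$, and the equation holds pointwise with $\Delta^2u=\Delta(\Delta u)$ and with all its terms continuous on $(0,\infty)\times\Rd$. In each theorem the initial condition is
\begin{equation}\label{IC}
u(0,x)=f(x)=\lim_{t\downarrow0,\ y\to x}u(t,y),\qquad x\in\Rd .
\end{equation}
Our numbering of the theorems agrees with that of \cite{A}. The first one treats a running cost.

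\begin{thm}\label{T1}
Let $f,g\in\D(\A)$ be bounded and continuous, and let
\[
u(t,x)=\E\left[f(\X^x(t))+\int_0^tg(\X^x(r))\,dr\right].
\]
Then $u$ satisfies \eqref{IC}, and for $t>0$ we have $u(t,\cdot)\in\D(\A^2)$ and
\begin{equation}\label{PDE1}
\frac{\partial u}{\partial t}=\frac{\A f}{\sqrt{2\pi t}}+g+\sqrt{\frac{2t}{\pi}}\,\A g+\frac12\A^2u .
\end{equation}
If $X^x$ is a Brownian motion and $f,g\in C_b^2$, then $u$ is a classical solution of
\begin{equation}\label{PDE1B}
\frac{\partial u}{\partial t}=\frac{\Delta f}{\sqrt{8\pi t}}+g+\sqrt{\frac{t}{2\pi}}\,\Delta g+\frac18\Delta^2u .
\end{equation}
\end{thm}

\begin{rem}
In \cite[Theorem 1.1]{A} $($we refer to the arXiv text$)$, the terms $g+\sqrt{2t/\pi}\,\A g$ of \eqref{PDE1} are replaced by $(\sqrt{2t}/\pi)\A g$. That version is false: $f=0$ and $g=1$ give $u=t$, and the equation would read $1=0$. Comparison with \eqref{PDE1} shows that it holds for all $t>0$ only when $g=0$. The term $g$ is lost there on reversing the order of a double integral that is not absolutely convergent. The coefficient of $\A g$ should be $\int_0^t(2\pi r)^{-1/2}dr=\sqrt{2t/\pi}$.
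\end{rem}

The second theorem treats an exponential weight.

\begin{thm}\label{T2}
Let $f\in\D(\A)$ be bounded and continuous, let $\epsilon>0$, and let
\[
u_\epsilon(t,x)=\E\left[f(\X^x_\epsilon(t))\,e^{-|B(t)|/\epsilon}\right].
\]
Then $u_\epsilon$ satisfies \eqref{IC}, and for $t>0$ we have $u_\epsilon(t,\cdot)\in\D(\A^2)$ and
\begin{equation}\label{PDE2}
\frac{\partial u_\epsilon}{\partial t}=\frac1{\sqrt{2\pi t}}\left[\epsilon\A f-\frac f\epsilon\right]+\frac{u_\epsilon}{2\epsilon^2}-\A u_\epsilon+\frac{\epsilon^2}2\A^2u_\epsilon .
\end{equation}
If $X^x$ is a Brownian motion and $f\in C_b^2$, then $u_\epsilon$ is a classical solution of \eqref{PDE2} with $\A=\frac12\Delta$.
\end{thm}

The third is the Feynman-Kac formula.

\begin{thm}\label{T3}
Let $X^x$ be a Brownian motion, let $f,c\in C_b^2$ with $c\le0$, and let
\[
u(t,x)=\E\left[f(X^x(|B(t)|))\exp\left(\int_0^{|B(t)|}c(X^x(r))\,dr\right)\right].
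\]
Then $u$ satisfies \eqref{IC} and is a classical solution of
\begin{equation}\label{PDE3}
\begin{split}
\frac{\partial u}{\partial t}={}&\frac1{\sqrt{2\pi t}}\left[\frac12\Delta f+cf\right]+\left[\frac14\Delta c+\frac12c^2\right]u\\
&+\frac12\nabla c\cdot\nabla u+\frac12c\,\Delta u+\frac18\Delta^2u .
\end{split}
\end{equation}
\end{thm}

\begin{rem}\label{R2}
Property {\rm(P)} is not assumed in any of the theorems. Theorem 1.3 of \cite{A} also assumes that the second spatial derivatives of the ordinary Feynman-Kac function are bounded on bounded time intervals, and the remark after it conjectures that this is automatic. The bound \eqref{growth} below confirms the conjecture.

H\"older continuity plays only one role. In the Brownian cases, if the data lie in $C_b^{2,\alpha}$ with $\alpha>0$, as in \cite{A}, then every spatial partial derivative of the solution of order at most four exists and is continuous on $(0,\infty)\times\Rd$. We prove this as well.
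\end{rem}

\section{Proofs of results}

\subsection{Two Technical Lemmas}
Let $\K$ be the space of smooth functions on $[0,\infty)$ that decay faster than every power, together with all their derivatives. Let $S_s$ be a contraction semigroup with generator $L$. If $h\in\D(L)$, then
\begin{equation}\label{lip}
\|S_{s+r}h-S_sh\|\le\|S_rh-h\|\le Cr .
\end{equation}
So for $\varphi\in\K$ the integral
\[
G_\varphi h=\int_0^\infty\varphi(s)S_sh\,ds
\]
converges in the supremum norm, and $S_r$ passes under it.

\begin{lem}\label{L1}
If $h\in\D(L)$ and $\varphi\in\K$, then $G_\varphi h\in\D(L^2)$ and
\begin{align}
LG_\varphi h&=-\varphi(0)h-G_{\varphi'}h,\label{one}\\
L^2G_\varphi h&=-\varphi(0)Lh+\varphi'(0)h+G_{\varphi''}h.\label{two}
\end{align}
\end{lem}

\begin{proof}
By the semigroup property, $S_rG_\varphi h=\int_r^\infty\varphi(s-r)S_sh\,ds$. Hence
\[
\frac{S_rG_\varphi h-G_\varphi h}{r}=\int_r^\infty\frac{\varphi(s-r)-\varphi(s)}{r}\,S_sh\,ds-\frac1r\int_0^r\varphi(s)S_sh\,ds .
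\]
As $r\downarrow0$, the right side tends uniformly to $-G_{\varphi'}h-\varphi(0)h$, by dominated convergence and \eqref{lip}. This proves \eqref{one}. Since $\varphi'\in\K$, both terms on the right of \eqref{one} are in $\D(L)$. Applying $L$ to them, and using \eqref{one} for $\varphi'$, gives \eqref{two}.
\end{proof}

The second lemma turns $L$ into a differential operator in the Brownian case. Let $W$ be a Brownian motion in $\Rd$ started at $0$. For $c\in C_b^2$ with $c\le0$, put
\begin{equation}\label{FK}
S_sh(x)=\E\left[h(x+W_s)e^{I_s(x)}\right],\qquad I_s(x)=\int_0^sc(x+W_r)\,dr .
\end{equation}
This is a contraction semigroup by the Markov property. For $\varphi\in\K$ let
\[
N(\varphi)=\int_0^\infty(1+s)^3\bigl(|\varphi(s)|+|\varphi'(s)|\bigr)\,ds .
\]

\begin{lem}\label{L2}
Let $0\le\alpha\le1$ and $h,c\in C_b^{2,\alpha}$, with $c\le0$, and let $S_s$ be given by \eqref{FK}. The following hold, with $C$ independent of $\varphi\in\K$.
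\begin{enumerate}
\item[(a)] Every $w\in C_b^2$ is in $\D(L)$, and $Lw=\frac12\Delta w+cw$.
\item[(b)] $G_\varphi h$ and $\Delta G_\varphi h$ are in $C_b^{2,\alpha}$, with norms at most $CN(\varphi)$.
\item[(c)] If $\alpha>0$, then $G_\varphi h$ is in $C_b^4$, with norm at most $CN(\varphi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) It\^o's formula gives
\begin{equation}\label{ito}
S_rw(x)-w(x)=\int_0^rS_s\left(\tfrac12\Delta w+cw\right)(x)\,ds .
\end{equation}
The integrand is uniformly bounded and is continuous in $s$. Divide by $r$ and let $r\downarrow0$.

(b) Fix a path of $W$ and write $I=I_s$. Then $I\le0$ and $\|I\|_{C_b^{2,\alpha}}\le s\|c\|_{C_b^{2,\alpha}}$. We have
\[
D_ie^I=e^ID_iI,\qquad D_{ij}e^I=e^I(D_{ij}I+D_iI\,D_jI),
\]
and the exponential is bounded by $1$ and $1$-Lipschitz on $(-\infty,0]$. By the product rule, $h(\cdot+W_s)e^I$ therefore has $C_b^{2,\alpha}$ norm at most $C(1+s)^3$, with $C$ independent of the path. So we may differentiate twice under the expectation, and then under the integral in $s$, to obtain
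\begin{equation}\label{growth}
\|S_sh\|_{C_b^{2,\alpha}}\le C(1+s)^3,\qquad
\|G_\varphi h\|_{C_b^{2,\alpha}}\le C\int_0^\infty(1+s)^3|\varphi(s)|\,ds .
\end{equation}
Now (a) and \eqref{one} give
\[
\tfrac12\Delta G_\varphi h=-\varphi(0)h-G_{\varphi'}h-c\,G_\varphi h .
\]
Each term on the right has $C_b^{2,\alpha}$ norm at most $CN(\varphi)$, by \eqref{growth} and the inequality $|\varphi(0)|\le\int_0^\infty|\varphi'|$.

(c) This part is needed only for the second half of Remark \ref{R2}. It uses the classical cancellation estimate for the heat kernel \cite[Chapter 1]{F}, which also underlies \cite[Lemma 2.1]{A}. Let $P_s$ be the heat semigroup and $\gamma_s$ its kernel. Put $w=G_\varphi h$ and $F=\frac12D_{ij}\Delta w$. Apply \eqref{ito} with zero potential and $r=1$. By (b) we may differentiate the result twice, which gives
\[
D_{ij}w=P_1D_{ij}w-\int_0^1P_sF\,ds .
\]
The first term is smooth, and each of its derivatives is bounded by a multiple of $\|D_{ij}w\|$. Let $D$ be a spatial derivative of order $m\in\{1,2\}$. Since $\int D\gamma_s=0$ and $F$ is $\alpha$-H\"older with constant at most $CN(\varphi)$, scaling gives
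\[
|DP_sF(x)|=\left|\int_{\Rd}D\gamma_s(y)\bigl(F(x-y)-F(x)\bigr)\,dy\right|\le CN(\varphi)\,s^{(\alpha-m)/2}.
\]
This bound is integrable over $(0,1)$. Hence $D_{ij}w\in C_b^2$, with norm at most $CN(\varphi)$.
\end{proof}

\subsection{The Main Proofs}
We apply Lemma \ref{L1} to two kernels. The first is the density of $|B(t)|$,
\[
q_t(s)=\frac2{\sqrt{2\pi t}}\,e^{-s^2/2t},\qquad s\ge0 .
\]
It satisfies $q_t''=2\partial_tq_t$ and $q_t'(0)=0$, where primes denote derivatives in $s$. For $f\in\D(L)$ put $U(t)=G_{q_t}f$. By dominated convergence $\partial_tU=\frac12G_{q_t''}f$, so \eqref{two} reads
\begin{equation}\label{U}
\frac{\partial U}{\partial t}=\frac{Lf}{\sqrt{2\pi t}}+\frac12L^2U .
\end{equation}

The second kernel is $Q_t(s)=2\int_s^\infty(a-s)q_t(a)\,da$. It lies in $\K$, and
\[
Q_t''=2q_t,\qquad Q_t'(0)=-2,\qquad Q_t(0)=2\E|B(t)|=2\sqrt{2t/\pi}.
\]
Moreover $\partial_tQ_t(s)=\int_s^\infty(a-s)q_t''(a)\,da=q_t(s)$, and $0\le Q_t\le Q_t(0)\to0$ as $t\downarrow0$. Thus $Q_t=\int_0^tq_r\,dr$. For $g\in\D(L)$ put $V(t)=G_{Q_t}g=\int_0^tG_{q_r}g\,dr$. Then $\partial_tV=G_{q_t}g=\frac12G_{Q_t''}g$, so \eqref{two} reads
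\begin{equation}\label{V}
\frac{\partial V}{\partial t}=g+\sqrt{\frac{2t}\pi}\,Lg+\frac12L^2V .
\end{equation}

By \eqref{lip}, $\|U(t)-f\|\le C\,\E|B(t)|$, and clearly $\|V(t)\|\le t\|g\|$. So $U$ and $U+V$ tend uniformly to $f$ as $t\downarrow0$. Since $f$ is continuous in all three theorems, this will give \eqref{IC}.

Suppose next that $S_s$ is the semigroup \eqref{FK} and $f,g\in C_b^2$. The maps $t\mapsto q_t$ and $t\mapsto Q_t$ are continuous on $(0,\infty)$ for the norm $N$, and $G_\varphi$ is linear in $\varphi$. By Lemma \ref{L2}(b), the functions $U$, $V$, $\Delta U$ and $\Delta V$ are therefore continuous in $t>0$ with values in $C_b^2$. So are $LU$ and $LV$. By Lemma \ref{L2}(a), both applications of $L$ in \eqref{U} and \eqref{V} are then the differential operator $\frac12\Delta+c$. Hence $U$ and $V$ are classical solutions. If the data lie in $C_b^{2,\alpha}$ with $\alpha>0$, Lemma \ref{L2}(c) shows in the same way that $U$ and $V$ are continuous with values in $C_b^4$. This is the regularity stated in Remark \ref{R2}.

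It remains to choose the semigroup in each theorem. For all the processes under consideration, $\X^x_\epsilon(t)=X^{x,J}(\epsilon|B(t)|)$ almost surely, where $J$ is the index of the copy in use at time $t$. The pair $(B,J)$ is independent of the copies. Conditioning on it, as in \cite{AZ}, gives
\begin{equation}\label{cond}
\E\bigl[h(\X^x_\epsilon(t))\mid B\bigr]=\T_{\epsilon|B(t)|}h(x)
\end{equation}
for every bounded Borel function $h$.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $S_s=\T_s$. By \eqref{cond} and Fubini's theorem, $u=U+V$. The sum of \eqref{U} and \eqref{V} is \eqref{PDE1}. For Brownian motion, $\T_s$ is the semigroup \eqref{FK} with $c=0$, and we obtain \eqref{PDE1B} in the classical sense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $S_s=e^{-s/\epsilon}\T_{\epsilon s}$. Its generator is $L=\epsilon\A-1/\epsilon$, with $\D(L)=\D(\A)$ and hence $\D(L^2)=\D(\A^2)$. By \eqref{cond}, $u_\epsilon=U$. Since
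\[
\frac12L^2=\frac1{2\epsilon^2}-\A+\frac{\epsilon^2}2\A^2,
\]
equation \eqref{U} is \eqref{PDE2}. If $X^x$ is a Brownian motion, then by the scaling of $B$, $u_\epsilon(t)$ equals $U(\epsilon^2t)$ for the semigroup \eqref{FK} with $c=-\epsilon^{-2}$. So $u_\epsilon$ has the regularity established above, and \eqref{PDE2} holds classically with $\A=\frac12\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take the semigroup \eqref{FK}. Conditioning on $B$ gives $u=U$. Thus $u$ is a classical solution of \eqref{U} with $L=\frac12\Delta+c$. By the product rule,
\[
L^2u=\left(\tfrac12\Delta+c\right)\left(\tfrac12\Delta u+cu\right)
=\tfrac14\Delta^2u+c\,\Delta u+\nabla c\cdot\nabla u+\left(\tfrac12\Delta c+c^2\right)u .
\]
Substituting this in \eqref{U} gives \eqref{PDE3}.
\end{proof}

\end{document}
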